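\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact threshold of nonclassical features of twin beams with
arbitrary photon-pair statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordering parameter at which the joint signal-idler
quasi-distribution of a twin beam loses its negative values is
determined exactly for any photon-pair statistics, losses and finite
number of modes. At the crystal, the nonclassicality depth is at most
$1/2$ for mixtures of Mandel-Rice statistics and equals $1$ in all other
cases. Closed formulas including noise counts are derived for
Mandel-Rice mixtures and for Poissonian pairs.
\end{abstract}

\maketitle

Light that cannot be regarded as a statistical mixture of coherent waves
is called nonclassical. Photon pairs emitted in spontaneous parametric
down-conversion are among its most accessible forms \cite{Mandel}.
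Nonclassicality shows itself as negative values of the $s$-ordered
quasi-distributions \cite{Cahill}. These functions become smoother as $s$
decreases from $1$ to $-1$, and their negative values disappear at a
threshold $s_0$. The nonclassicality depth $\tau_0=(1-s_0)/2$ gives the
number of thermal photons per mode needed to make the field classical
\cite{Lee}. Pure states are well understood in this respect. Only the
Gaussian ones have a nonnegative Wigner function \cite{Hudson}, and the
others have the largest possible depth $\tau_0=1$ \cite{Lutkenhaus}. No
comparable classification is known for mixed states
\cite{Mandilara,Cerf}, whose depth can also lie between $1/2$ and $1$
\cite{Frigerio}.

Twin beams containing many photon pairs are usually studied by photon
counting and described as mixed states. Haderka {\it et al.}
\cite{Haderka} reconstructed their joint quasi-distribution and found
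negative values at $s=0.3$, assuming $M=50$ modes. They found the same
for an ideal beam with Poissonian pair statistics, but did not determine
$s_0$. The threshold was later derived for Gaussian twin beams with
equally populated modes, for which $\tau_0\le1/2$
\cite{Krepelka,Arkhipov}. For beams with additional noise components it
has been estimated from second moments \cite{PerinaJr2013}. For general
beams, one applies families of inequalities containing finitely many
moments or probabilities \cite{PerinaJr2017,PerinaJr2020,Thapliyal}.
Each inequality provides only a lower bound on $\tau_0$.

In this letter, we determine the threshold exactly for every pair
statistics, with arbitrary losses in the two beams. We then include
noise counts. The ideal beam of Ref.~\cite{Haderka} turns out to have
$s_0=-1$, as does every twin beam generated in finitely many modes by a
quantized coherent pump. Our mathematical starting point is the theory
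of bilinear expansions in orthogonal polynomials
\cite{Bratoeva,Sarmanov,Griffiths,Letac}. Sarmanov and Griffiths showed
that a diagonal expansion in orthonormal Laguerre polynomials defines a
bivariate gamma distribution exactly when its coefficients are moments
of a distribution on $[0,1]$. We borrow from this theory the idea of
sending one variable to infinity. A self-contained derivation is given,
because noise counts destroy the diagonal form of the expansion.

We consider $M$ signal and $M$ idler modes in any state with equal total
signal and idler photon numbers. The probability of $n$ pairs is $p_n$,
$g(z)=\sum_np_nz^n$, and the vacuum ($p_0=1$) is excluded. The beams are
detected with overall efficiencies $0<\eta_l\le1$, $l=S,I$. Independent
classical noise with random intensity $w_l\ge0$ adds counts to each beam
and is described by $H_l(x)=\langle\exp(-xw_l)\rangle$. The numbers
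$c_S$, $c_I$ of counts then have the generating function
\begin{align}
 F&=\langle(1-x_S)^{c_S}(1-x_I)^{c_I}\rangle \nonumber\\
  &=g[(1-\eta_Sx_S)(1-\eta_Ix_I)]\,H_S(x_S)H_I(x_I).
 \label{F}
\end{align}
Poissonian dark counts with means $D_l$, used in Ref.~\cite{Haderka},
correspond to $H_l(x)=\exp(-D_lx)$. The choice $\eta_l=1$, $H_l=1$
describes the field leaving the crystal.

We allow different orderings $\tau_l=(1-s_l)/2>0$ in the two beams. This
also covers thermal noise superposed on the paired modes themselves,
which simply adds to $\tau_l$. The joint quasi-distribution
$P(W_S,W_I)$ of integrated intensities has the Laplace transform
\cite{Perina}
\begin{align}
 L(\lambda_S,\lambda_I)
 &=\int P\,e^{-\lambda_SW_S-\lambda_IW_I}\,dW_S\,dW_I \nonumber\\
 &=g(u_Su_I)\prod_{l=S,I}\epsilon_l^{-M}H_l(x_l),
 \label{L}
\end{align}
where
\begin{align}
 \epsilon_l&=1+\tau_l\lambda_l, &
 x_l&=\lambda_l/\epsilon_l, \nonumber\\
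 \kappa_l&=\frac{\eta_l}{\tau_l}-1, &
 u_l&=1-\eta_lx_l=\frac{1+\kappa_l}{\epsilon_l}-\kappa_l .
 \label{u}
\end{align}
We note that $\kappa_l>-1$. Termwise inversion of Eq.~(\ref{L}) gives
the usual series of Laguerre polynomials. As $P$ may be a generalized
function, we write $P\ge0$ when Eq.~(\ref{L}) is, for small positive
$\lambda_l$, the transform of a probability distribution on the quadrant
$W_S,W_I\ge0$. The depth $\tau_0$ is the infimum of the common values
$\tau_S=\tau_I$ for which $P\ge0$.

The decisive role is played by mixtures of $M$-mode Mandel-Rice
distributions,
\begin{equation}
 p_n=\frac{(M)_n}{n!}\int_{[0,1)}(1-t)^M\,t^n\,\nu(dt).
 \label{MR}
\end{equation}
Here $(M)_n=\Gamma(M+n)/\Gamma(M)$, $\nu$ is a probability distribution,
and $B=t/(1-t)$ is the mean number of pairs per mode. We put
$t_*=\limsup_np_n^{1/n}$, so that $1/t_*$ is the radius of convergence of
$g$. For the mixtures in Eq.~(\ref{MR}), $t_*$ is the upper end of the
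support of $\nu$. We prove the following statements.

(A) If $p_n$ has the form (\ref{MR}), then for any classical noise
$P\ge0$ if and only if
\begin{equation}
 t_*\kappa_S\kappa_I\le1 .
 \label{A}
\end{equation}

(B) If $p_n$ does not have the form (\ref{MR}) and there is no noise,
then $P\ge0$ if and only if
\begin{equation}
 \tau_S\ge\eta_S \quad\text{and}\quad \tau_I\ge\eta_I .
 \label{B}
\end{equation}

(C) If $p_n$ is not a mixture of Poissonian distributions, condition
(\ref{B}) remains necessary and sufficient for arbitrary dark counts.

(D) If $p_n$ is Poissonian with mean $\mu$, then with dark counts
$P\ge0$ if and only if
\begin{equation}
 \mu\eta_S\kappa_I\le D_S \quad\text{and}\quad
 \mu\eta_I\kappa_S\le D_I .
 \label{D}
\end{equation}

(E) Let $p_n$ be a mixture of Poissonian distributions, and let the
support of the distribution of their means have a finite upper end
$\mu$. Then conditions (\ref{D}) are sufficient for $P\ge0$, and the
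same conditions with $4D_l$ in place of $D_l$ are necessary.

Three classical theorems are needed. First, a power series with
nonnegative coefficients is singular at the positive point of its circle
of convergence (Pringsheim \cite{Titchmarsh}). Second, the Laplace
integral of a nonnegative measure is singular at the finite real ends of
its interval of convergence (Landau \cite{Widder}). It therefore
converges along any real segment over which it can be analytically
continued. Third, a linear functional that is nonnegative on all
polynomials nonnegative on a closed set is given by a nonnegative
measure on that set (Haviland \cite{Haviland}).

We begin with the sufficiency of condition (\ref{B}). The factor
$\epsilon_l^{-M}$ is the transform of a gamma distribution. The identity
\begin{equation}
 \exp(-wx_l)=\exp[(w/\tau_l)(\epsilon_l^{-1}-1)]
\end{equation}
shows that $H_l(x_l)$ is the transform of a mixture of compound Poisson
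distributions. Thus noise counts preserve the property $P\ge0$. For
$-1<\kappa_l\le0$, $u_l$ is by Eq.~(\ref{u}) the transform of a mixture
of an exponential distribution and a point mass at zero. Products and
mixtures of such transforms again belong to probability distributions.
Hence condition (\ref{B}) implies $P\ge0$ for all $p_n$.

To prove (A), we consider one component $g(z)=[(1-t)/(1-tz)]^M$ with
$t\le t_*$. Using $\epsilon_lu_l=1-\kappa_l\tau_l\lambda_l$, we find its
noiseless transform
\begin{align}
 L_t&=(1+b_S\lambda_S+b_I\lambda_I+c\lambda_S\lambda_I)^{-M},\\
 b_l&=\tau_l\frac{1+t\kappa_l}{1-t},\qquad
 c=\tau_S\tau_I\frac{1-t\kappa_S\kappa_I}{1-t}. \nonumber
\end{align}
Here $b_l>0$ and $b_Sb_I-c=t\eta_S\eta_I/(1-t)^2\ge0$, and condition
(\ref{A}) gives $c\ge0$. For $c=0$, $L_t$ describes a gamma distribution
on a ray. For $c>0$, we put $r=1-c/(b_Sb_I)\in[0,1)$ and obtain
\begin{equation}
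 L_t=(1-r)^M\sum_{j=0}^\infty\frac{(M)_jr^j}{j!}
 \prod_l[1+(1-r)b_l\lambda_l]^{-M-j}.
\end{equation}
This is Kibble's mixture of products of gamma distributions
\cite{Kibble}. Averaging over $t$ and adding the noise proves
sufficiency.

Conversely, suppose that $P\ge0$ and $t_*\kappa_S\kappa_I>1$. Both
$\kappa_l$ are then positive, since $\kappa_l>-1$ and $t_*\le1$.
Equation~(\ref{u}) maps the quadrant $\lambda_l>0$ onto the rectangle
$-\kappa_l<u_l<1$. The Laplace integral divided by the positive factor
$\prod_l\epsilon_l^{-M}H_l$ is analytic on this whole rectangle. It
equals $g(u_Su_I)$ near the corner $(1,1)$, and so on the entire
star-shaped part $|u_Su_I|<1/t_*$. We fix $u_I\in(-\kappa_I,0)$ with
$t_*\kappa_S|u_I|>1$ and decrease $u_S$ from $0$ towards $-\kappa_S$.
This continues $g$ analytically through the point $1/t_*$, in
contradiction with Pringsheim's theorem. Statement (A) is proved.

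The necessity in (B) and (C) follows from the idler moments at large
signal intensities. Let $P\ge0$ and $\kappa_I>0$; the case $\kappa_S>0$
is symmetric. The variable $u_I$ vanishes at
$\lambda_0=1/(\eta_I-\tau_I)>0$, where it has the slope
$-a=-\eta_I/(1+\tau_I\lambda_0)^2$. We introduce the nonnegative measure
\begin{equation}
 dQ=P\,e^{-\lambda_SW_S-\lambda_0W_I}\,dW_S\,dW_I .
\end{equation}
For small $\lambda_S>0$, Eq.~(\ref{L}) extends to a neighborhood of
$\lambda_I=\lambda_0$, because $|u_Su_I|<1$ along the way. Only the terms
$p_n(u_Su_I)^n$ with $n\le k$ contribute to its $k$-th derivative at
$\lambda_0$. Consequently,
\begin{equation}
 \int W_I^k\,dQ=\frac{Z\,H_S(x_S)}{\epsilon_S^{M}}
 \left[k!\,p_k\,(au_S)^k+R_k(u_S)\right].
 \label{mom}
\end{equation}
The polynomial $R_k$ has degree less than $k$, and the constant
$Z=\epsilon_I^{-M}H_I(x_I)|_{\lambda_0}>0$ does not depend on $k$. With
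dark counts or without noise, the right-hand side is analytic for all
$\epsilon_S>0$. By Landau's theorem, the integral converges and
Eq.~(\ref{mom}) holds in this whole range, which includes negative
$\lambda_S$. We may thus take the limit $\epsilon_S\to0^+$, in which
$u_S\to+\infty$.

Let $q(y)=\sum_{k=0}^Nq_ky^k$ be nonnegative for $y\ge0$.
Equation~(\ref{mom}) gives
\begin{equation}
 \int q\!\left(\frac{W_I}{au_S}\right)dQ
 =\frac{ZH_S}{\epsilon_S^M}
 \Big[\sum_kq_k\,k!\,p_k+O(\epsilon_S)\Big].
\end{equation}
The left-hand side is nonnegative, so $\sum_kq_kk!\,p_k\ge0$. By
Haviland's theorem, $k!\,p_k=\int y^k\sigma(dy)$ for a nonnegative measure
$\sigma$ on $[0,\infty)$. Hence $p_n$ is a Poissonian mixture with the
mixing distribution $e^y\sigma(dy)$. This proves (C).

Without signal noise, $H_S=1$, and we can say more. The right-hand side
of Eq.~(\ref{mom}) is now $\epsilon_S^{-M}$ times a polynomial in
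$1/\epsilon_S$. Each application of
$-\tau_S\,\partial/\partial\epsilon_S$ inserts a factor $W_S$ in the
integral. We put $\theta=\tau_S/[a(1+\kappa_S)]$ and use
$(M+k)_{N-k}=(M)_N/(M)_k$ to obtain
\begin{align}
 &\int\sum_{k=0}^Nq_k\,W_S^{N-k}(\theta W_I)^k\,dQ \nonumber\\
 &\quad=\frac{Z\,\tau_S^N\,(M)_N}{\epsilon_S^{M+N}}
 \Big[\sum_kq_k\frac{k!\,p_k}{(M)_k}+O(\epsilon_S)\Big].
 \label{hom}
\end{align}
The integrand equals $W_S^Nq(\theta W_I/W_S)$ and is nonnegative on the
quadrant. It follows that $k!\,p_k/(M)_k=\int t^k\sigma'(dt)$ for a
nonnegative measure $\sigma'$ on $[0,\infty)$. Since
$\sum_k(M)_kt^k/k!$ diverges for $t\ge1$, the normalization of $p_n$
confines $\sigma'$ to $[0,1)$. It also makes $\nu=(1-t)^{-M}\sigma'$ a
probability distribution. Thus $p_n$ has the form (\ref{MR}), which
proves (B).

Statement (D) reduces to (B). For Poissonian pairs with dark counts,
Eq.~(\ref{F}) becomes
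\begin{align}
 F&=\exp(Cx_Sx_I-A_Sx_S-A_Ix_I),\label{Poi}\\
 A_l&=\mu\eta_l+D_l,\qquad C=\mu\eta_S\eta_I . \nonumber
\end{align}
Here $A_l=\langle c_l\rangle$ and $C=\langle\Delta c_S\Delta c_I\rangle$.
The same function describes a noiseless Poissonian beam with mean
$A_SA_I/C$ and efficiencies $\eta_S'=C/A_I$, $\eta_I'=C/A_S$, neither of
which exceeds $1$. This beam has $t_*=0$, while the only distribution
(\ref{MR}) with $t_*=0$ is the vacuum. According to (B), $P\ge0$ exactly
when $\tau_l\ge\eta_l'$ for both beams. These are the conditions
(\ref{D}).

The negative values can be located explicitly in this case. The function
(\ref{Poi}) is entire in $1/\epsilon_S$ and $1/\epsilon_I$, so it can be
inverted term by term. The leading term for $W_I\to0$ is, up to a
positive constant,
\begin{equation}
 W_I^{M-1}W_S^{(M-1)/2}e^{-W_S/\tau_S}
 J_{M-1}\!\left(\frac{2\sqrt{EW_S}}{\tau_S}\right),
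 \label{Bessel}
\end{equation}
where $E=\mu\eta_S\kappa_I-D_S$ is assumed positive. The Bessel function
$J_{M-1}$ changes its sign infinitely often. This confirms independently
the necessity of conditions (\ref{D}).

In (E), sufficiency follows by applying (D) to each component. For
necessity, let $P\ge0$ and $\kappa_I>0$. The function $g$ is entire, so
Landau's theorem extends Eq.~(\ref{L}) to all
$\mathrm{Re}\,\epsilon_l>0$. Nonnegativity of $P$ then gives
\begin{equation}
 |L(\lambda_S,\lambda_I)|\le
 L(\mathrm{Re}\,\lambda_S,\mathrm{Re}\,\lambda_I).
 \label{ridge}
\end{equation}
On the line $\mathrm{Re}\,\lambda_I=\lambda_0$, $u_I$ runs over the circle
with diameter $[-\kappa_I,0]$, except for the point $-\kappa_I$. For
$0<\phi<\pi/2$ and $r>0$, we choose
\begin{equation}
 u_I=\frac{\kappa_I}{2}(e^{-i\phi}-1),\qquad
 \epsilon_S=\frac{1+\kappa_S}{r}\,e^{-i\phi}.
\end{equation}
Then $u_S=re^{i\phi}-\kappa_S$ on the left of Eq.~(\ref{ridge}), whereas
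$u_S=r/\cos\phi-\kappa_S$ and $u_I=0$ on the right. As
$H_S=\exp[D_S(u_S-1)/\eta_S]$, we get
\begin{equation}
 |g[u_I(re^{i\phi}-\kappa_S)]|\le\mathrm{const}\times
 \exp\!\left(\frac{D_S\,r\sin^2\phi}{\eta_S\cos\phi}\right),
 \label{growth}
\end{equation}
with the constant independent of $r$. We now use P\'olya's theorem on
the indicator function \cite{Boas}. For a complex measure $\omega$ with
compact real support whose upper end is $\mu$, and for
$\mathrm{Re}\,\zeta>0$, it gives
\begin{equation}
 \limsup_{r\to\infty}\frac1r\ln\left|\int e^{r\zeta y}\,\omega(dy)\right|
 =\mu\,\mathrm{Re}\,\zeta .
\end{equation}
The function on the left of Eq.~(\ref{growth}) has this form with
$\zeta=u_Ie^{i\phi}$, so that
$\mathrm{Re}\,\zeta=\kappa_I(1-\cos\phi)/2$. Comparing the growth rates
yields $\mu\eta_S\kappa_I\le2D_S(1+\cos\phi)/\cos\phi$. The limit
$\phi\to0$ and the exchange of the beams complete the proof.

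Statements (A) and (B) together give the depth of every twin beam without
noise. For the statistics (\ref{MR}), we have
\begin{equation}
 \tau_0=\frac{2\eta_S\eta_I}
 {\eta_S+\eta_I+\sqrt{(\eta_S-\eta_I)^2+4\eta_S\eta_I/t_*}},
 \label{tauG}
\end{equation}
which never exceeds $\eta_S\eta_I/(\eta_S+\eta_I)$. For all other
statistics,
\begin{equation}
 \tau_0=\max(\eta_S,\eta_I).
 \label{tauN}
\end{equation}
At the crystal, the depth is therefore either
$\sqrt{t_*}/(1+\sqrt{t_*})\le1/2$ or $1$. Intermediate values do not
occur. A simple test uses the loss-independent coefficient
$K=\langle n(n-1)\rangle/\langle n\rangle^2$. The statistics (\ref{MR})
have $K=(1+1/M)\langle B^2\rangle/\langle B\rangle^2$. Hence
Eq.~(\ref{tauN}) applies to every noiseless twin beam with $K<1+1/M$.

For a fixed $B$ and no losses, Eq.~(\ref{tauG}) gives the known value
$\sqrt{B(B+1)}-B$ \cite{Krepelka}. Gaussian beams with unequal mode
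parameters $t_j$ are covered as well, because
\begin{equation}
 \prod_{j=1}^M\frac1{1-t_jz}
 =\Big\langle\Big(1-z\sum_jt_j\xi_j\Big)^{-M}\Big\rangle ,
\end{equation}
where $(\xi_1,\dots,\xi_M)$ is uniformly distributed on the unit simplex.
They have $t_*=\max_jt_j$. The proof of (A) holds for any real $M>0$. It
is also unchanged when the noise occupies $M_l$ additional modes, which
only multiplies $L$ by the factors $\epsilon_l^{-M_l}$. The exact
threshold of the three-component model of Ref.~\cite{PerinaJr2013} thus
equals that of its paired component, however strong the two noise
components are.

We now return to the beams of Ref.~\cite{Haderka}. The ideal Poissonian
beam with $\mu=14.5$ has $s_0=-1$ for every finite $M$. A Gaussian beam
with the same mean and $M=50$ has $s_0\approx0.36$, so its
quasi-distribution at $s=0.3$ is nonnegative. The negative values
reported for the ideal beam at $s=0.3$ thus lie beyond the reach of the
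Gaussian formula. They arise from combining Poissonian statistics with a
finite number of modes. For the raw counts of a Poissonian beam,
statement (D) gives
\begin{equation}
 \tau_0=\frac{\langle\Delta c_S\Delta c_I\rangle}
 {\min(\langle c_S\rangle,\langle c_I\rangle)} .
 \label{raw}
\end{equation}
This formula requires neither a reconstruction nor a knowledge of $M$,
$\eta_l$ and $D_l$. Inserting $\mu=14.5$ and the reported parameters
$\eta_S=0.0539$, $\eta_I=0.0415$, $D_l=0.75$, we obtain
$\tau_0\approx0.024$. For comparison, the covariance matrix of $W_S$ and
$W_I$ ceases to be positive semidefinite when
$\prod_l(M\tau^2+2\tau A_l)<C^2$. This gives only the bound
$\tau_0\gtrsim0.0097$ for $M=50$, and the bound tends to zero as $M$
grows.

The classification also has a consequence for the generation process
itself. Let the pump be a quantized coherent field with a finite mean
photon number $\bar N$, and let the $2M$ down-converted modes start in
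the vacuum. Each pair is created from one pump photon. For any
interaction time, we therefore have $g(z)\le\exp[\bar N(z-1)]$ for
$z\ge1$, and so $t_*=0$. Unless no pairs are present, Eq.~(\ref{tauN})
applies. Since $P$ is a marginal of the full phase-space
quasi-distribution, the down-converted field has depth $1$. Its Wigner
function keeps negative values as long as at least one of the
efficiencies exceeds $1/2$. Negative Wigner functions caused by pump
depletion have been found numerically in particular models
\cite{Yanagimoto}; the present argument needs no solution of the
dynamics. With dark counts, the same bound on $g$ shows that such a beam
always falls under (C) or (E).

For one signal and one idler mode, the result extends from intensities
to the whole statistical operator. Let
$\hat\rho=\sum_{jk}\rho_{jk}|j,j\rangle\langle k,k|$. Then its
quasi-distribution $\Phi(\alpha,\beta)$ is nonnegative for some $\tau<1$
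if and only if $\hat\rho$ is a mixture of the two-mode squeezed vacua
$|z\rangle=\sqrt{1-|z|^2}\sum_nz^n|n,n\rangle$. This is a form of
Hudson's theorem for mixed paired states.

Indeed, such mixtures have nonnegative Wigner functions. For the
converse, we may assume $1/2\le\tau<1$, because smoothing preserves
nonnegativity. In this range, truncations of $\hat\rho$ in the Fock basis
approximate $\Phi$ uniformly. The operator $|j\rangle\langle k|$ has the
quasi-distribution \cite{Cahill}
\begin{equation}
 \frac{e^{-|\alpha|^2/\tau}\,h_{jk}(\alpha)}
 {\pi\tau^{j+k+1}\sqrt{j!\,k!}} .
\end{equation}
The complex Hermite polynomials $h_{jk}=\alpha^{*j}\alpha^k+\dots$ are
orthogonal with the weight $\exp(-|\alpha|^2/v)$, $v=\tau(1-\tau)$, and
have squared norms $\pi v^{j+k+1}j!\,k!$. With $\kappa=1/\tau-1$ and real
$\alpha\to\infty$, orthogonality gives
\begin{align}
 &\int\frac{\beta^j\beta^{*k}}{(\kappa\alpha)^{j+k}}\,
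 e^{-|\beta|^2/(1-\tau)}\,\Phi(\alpha,\beta)\,d^2\beta \nonumber\\
 &\qquad=\frac{\kappa}{\pi}e^{-\alpha^2/\tau}
 \left[\rho_{jk}+O(\alpha^{-2})\right].
\end{align}
If $\Phi\ge0$, the functional $z^jz^{*k}\mapsto\rho_{jk}$ is thus
nonnegative on nonnegative polynomials. Haviland's theorem yields
$\rho_{jk}=\int z^jz^{*k}\,d\sigma$ with $\sigma\ge0$. The condition
$\mathrm{Tr}\,\hat\rho=1$ confines $\sigma$ to $|z|<1$, and
$\hat\rho=\int|z\rangle\langle z|\,d\sigma/(1-|z|^2)$, as claimed.

We note that the depth determines whether negative values occur, not how
large they are. They may be very small, for instance for a weakly
depleted pump. Still, the condition $P\ge0$ at fixed $\tau_l$ is
preserved under limits of count distributions, by the continuity theorem
for Laplace transforms. Negativity at a given $\tau<\tau_0$ therefore
survives sufficiently small imperfections of any kind. With dark counts,
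two cases are not settled exactly here. Statement (E) fixes the depth
only within a factor of $4$, and Poissonian mixtures with unbounded
means are solved only when they have the form (\ref{MR}).

In conclusion, we have determined the exact ordering threshold of the
joint quasi-distribution of twin beams for arbitrary pair statistics and
losses. Mixtures of Mandel-Rice statistics have a threshold set by their
largest gain and unaffected by classical noise counts. All other twin
beams leave the crystal with the largest possible nonclassicality depth.

\end{document}
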